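\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Bernoulli partitions and entropy dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove analogues of Sinai's theorem and of the Shannon--McMillan theorem for entropy zero systems. They are governed by the full entropy dimension $\kappa$ of the system, which measures how dense a sequence can be if a partition keeps all of its entropy along it. If $\kappa>0$, every finite partition can be approximated by generators whose iterates are exactly independent along a sequence of upper dimension at least $\kappa/4$. For a generic partition, every atom of the iterated partition along a suitable sequence of upper dimension at least $\kappa$ has the size predicted by independence, up to a subexponential factor. This second property characterizes $\kappa$. Both theorems hold for arbitrary rates of growth, and the first gives a quantitative form of Krengel's theorem on weakly mixing systems. Uniform entropy dimension is not sufficient for either conclusion.
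\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of positive entropy rests on two facts. By the Shannon--McMillan theorem most atoms of an iterated partition have nearly the same size, and by Sinai's theorem \cite{Si} entropy can be converted into exact independence. For entropy zero systems there are many invariants which measure complexity, among them sequence entropy \cite{Ku}, slow entropy \cite{KT} and entropy dimension \cite{FP,DHP}; see the surveys \cite{KKW,VVZ}. Much less is known about the structure that a given complexity forces on a system.

Dou, Huang and Park \cite{DHP} defined the entropy dimension of a partition through the size of the sequences along which it has positive entropy. They proposed the systems of uniform dimension, in which all nontrivial partitions have the same dimension, as counterparts of K-systems. They asked whether there is a Bernoulli property in a given dimension, and whether the sizes of the atoms of iterated partitions show some regularity. These two questions are the subject of this paper.

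In an entropy zero system, the iterates of a nontrivial partition cannot be independent along a set of positive density. They can be independent along a sparse set. Krengel \cite{Kr} showed that weak mixing is characterized by the density of the partitions with infinitely many independent iterates. This was extended to IP-sets, amenable groups and random systems in \cite{JRW,BJ1,BJ2}. In these results the independent times are chosen by limiting arguments. To our knowledge, no relation between their growth and the complexity of the system has been established.

We will see that the relevant invariant is obtained from the definition in \cite{DHP} by asking for full entropy along a sequence instead of positive entropy. We call it the full entropy dimension and denote it here by $\kappa$. We prove the following.
\begin{enumerate}
\item If $\kappa>0$, then the partitions whose iterates are exactly independent along a sequence of upper dimension at least $\kappa/4$ are dense. In entropy zero they can be taken to be generators. So the system is isomorphic to a process which is i.i.d.\ along a sequence of polynomial growth at infinitely many scales. Conversely, if such partitions are dense for sequences of upper dimension $\tau$, then $\kappa\ge\tau$.
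\item For a generic partition, a Shannon--McMillan estimate holds uniformly over \emph{all} atoms, at infinitely many scales, along a sequence of upper dimension at least $\kappa$. The number $\kappa$ is the exact threshold for this property.
\item For each $\tau\in(0,1)$ there is a system of uniform dimension $\tau$ with $\kappa=\tau$. There is also one in which no nontrivial partition has either property in any positive dimension.
\end{enumerate}
Thus both questions have a negative answer for uniform dimension and a positive answer for full entropy dimension. We do not know the best constant that can replace $1/4$ in (1).

The difficulty in (1) is the following. A set $S$ with $m$ elements imposes exponentially many conditions on a stationary process, and each coordinate lies in $m$ translates of $S$. Nearly full entropy along $S$ allows correlations that tend to zero arbitrarily slowly, and these are too large to be corrected one at a time. We first write the law of a long name as a mixture of sub-Gaussian laws, at a small cost in information, and remove the mean of each component. After this, the correlations of all orders along a random set $S$ are summable, and we cancel them exactly.

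Our decomposition comes from the optimality conditions of rate--distortion theory \cite{Be}. It is in the spirit of the decompositions of Austin \cite{Au}, Eldan \cite{El}, and El Alaoui and Montanari \cite{EM}. Cancelling correlations by taking a mixture is an idea used by Alon, Goldreich and Mansour \cite{AGM} for finite distributions. Successive corrections along Rokhlin towers are classical, and are also used in the papers on independent iterates cited above.

The paper is arranged as follows. In section 2 we define the full entropy dimension and express it through the information needed to predict a name. In section 3 we construct the random perturbations. In section 4 we turn them into partitions and prove (1) and (2), for arbitrary rates of growth (Theorems \ref{thm-bern}, \ref{thm-atoms} and \ref{thm-dim}). In section 5 we give the examples.

\section{Full entropy dimension}

By a MDS $(X,\mathcal B,\mu,T)$ we mean an invertible ergodic measure preserving system on a non-atomic Lebesgue space. Let $\mathcal P_r$ be the set of ordered measurable partitions of $X$ into $r$ sets, and let $\mathcal P_X=\bigcup_{r\ge2}\mathcal P_r$. The space $\mathcal P_r$ is complete and separable for the metric $d(\alpha,\beta)=\frac12\sum_i\mu(A_i\Delta B_i)$. The \emph{$\alpha$-process} $(x_t)_{t\in\Z}$ records which atom of $\alpha$ contains the $t$-th iterate of a point. It takes values in $\A=\{1,\dots,r\}$. We write $\alpha^S=\bigvee_{s\in S}T^{-s}\alpha$ and $x_S=(x_s)_{s\in S}$. Intervals such as $[1,n]$ consist of integers, and $H=H_\mu$.

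For $S=\{s_1<s_2<\cdots\}\subset\N$, the upper and lower dimensions of $S$ are
$$\overline D(S)=\limsup_{k\to\infty}\frac{\log k}{\log s_k},\qquad \underline D(S)=\liminf_{k\to\infty}\frac{\log k}{\log s_k}.$$
The sequence entropy is $h^S_\mu(T,\alpha)=\limsup_k\frac1kH(\alpha^{\{s_1,\dots,s_k\}})$. By \cite[Proposition 2.4]{DHP}, the upper entropy dimension of $\alpha$ is
$$\overline D_\mu(T,\alpha)=\sup\{\underline D(S):h^S_\mu(T,\alpha)>0\},$$
with $\sup\emptyset=0$. The system has \emph{uniform dimension $\tau$}, or is \emph{$\tau$-u.d.}, if this number equals $\tau$ for every nontrivial two-set partition.

\begin{definition}
The \emph{full entropy dimension} of $\alpha\in\mathcal P_X$ is
$$D^f_\mu(T,\alpha)=\sup\{\underline D(S):h^S_\mu(T,\alpha)=H(\alpha)\}.$$
The \emph{full entropy dimension} of the MDS is
$$D^f_\mu(X,T)=\inf_{\alpha\in\mathcal P_X}D^f_\mu(T,\alpha).$$
\end{definition}

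An \emph{observation} is a finite valued random variable $W$ on an extension of the probability space $X$. We denote by $I(X;W)$ its mutual information with the point of $X$. For $n\in\N$ and $K>0$, put
$$u_\alpha(n,K)=\sup\Big\{\frac1n\sum_{t=1}^nI(x_t;W):\ I(X;W)\le K\Big\}.$$
This number lies in $[0,H(\alpha)]$ and increases with $K$. It measures how well a name of length $n$ can be predicted from an amount $K$ of information. Clearly
\begin{equation}\label{eq-cont}
|u_\alpha(n,K)-u_\beta(n,K)|\le H(\alpha|\beta)+H(\beta|\alpha).
\end{equation}

\begin{lemma}\label{lem-u}
Let $\alpha\in\mathcal P_r$ and $1\le m\le n$.
\begin{enumerate}
\item If $S\subset[1,n]$ and $|S|=m$, then
$$H(\alpha^S)\le K+2m\big(H(\alpha)-u_\alpha(2n,K)\big).$$
\item If $S\subset[1,n]$ and $|S|=m$, then
$$u_\alpha(n,K)\le 2\Big(H(\alpha)-\frac{H(\alpha^S)}m+\frac Km\Big).$$
\item If $K\ge m\log r$, then there is $S\subset[1,n]$ with $|S|=m$ and
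$$H(\alpha^S)\ge m\big(H(\alpha)-u_\alpha(n,K)\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I(X;W)\le K$. By stationarity, for every $t\in\Z$,
$$H(\alpha^S)\le K+H(x_{t+S}|W)\le K+\sum_{s\in S}H(x_{t+s}|W).$$
Averaging over $0\le t<n$ gives (1). The same inequality can be written as
$$\sum_{s\in S}I(x_{t+s};W)\le mH(\alpha)-H(\alpha^S)+K.$$
Summing this over $|t|<n$ gives (2), since each element of $[1,n]$ occurs $m$ times as $t+s$.

For (3) we may assume $u_\alpha(n,K)<H(\alpha)$. If $|S|<m$, then $W=x_S$ has entropy at most $K$. So some $t\in[1,n]$ satisfies $H(x_t|x_S)\ge H(\alpha)-u_\alpha(n,K)$, and necessarily $t\notin S$. Starting from the empty set, we add such elements one at a time.
\end{proof}

\begin{proposition}\label{prop-dim}
If $H(\alpha)>0$, then
\begin{align*}
\overline D_\mu(T,\alpha)&=\sup\{\tau\in(0,1):\liminf_nu_\alpha(n,n^\tau)<H(\alpha)\},\\
D^f_\mu(T,\alpha)&=\sup\{\tau\in(0,1):\liminf_nu_\alpha(n,n^\tau)=0\}.
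\end{align*}
\end{proposition}

\begin{proof}
If $\underline D(S)>\tau$, then $s_k^\tau=o(k)$. Apply Lemma \ref{lem-u} (1) and (2) to $\{s_1,\dots,s_k\}$, with $n=s_k$. This gives the inequality $\le$ in the first and the second formula respectively.

Conversely, suppose $u_\alpha(n_j,n_j^\tau)\to H(\alpha)-c$, and let $0<\sigma<\tau$. Lemma \ref{lem-u} (3) gives sets $S_j\subset[1,n_j]$ with $|S_j|=\lfloor n_j^\tau/\log r\rfloor$ and $H(\alpha^{S_j})\ge(c-o(1))|S_j|$. Passing to a subsequence, we may assume $n_{j-1}=o(|S_j|)$. Put
$$S=\{\lfloor k^{1/\sigma}\rfloor:k\in\N\}\cup\bigcup_j\big(S_j\setminus[1,n_{j-1}]\big).$$
Then $\underline D(S)\ge\sigma$, and $S\cap[1,n_j]$ differs from $S_j$ by $o(|S_j|)$ elements. Hence $h^S_\mu(T,\alpha)\ge c$. The cases $c>0$ and $c=H(\alpha)$ give the two reverse inequalities.
\end{proof}

\begin{definition}
Let $\psi:\N\to[1,\infty)$ satisfy $\psi(n)\le n$ and $\psi(n)\to\infty$. A MDS is \emph{$\psi$-unpredictable} if $\liminf_nu_\alpha(n,\psi(n))=0$ for every $\alpha\in\mathcal P_X$.
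\end{definition}

\begin{lemma}\label{lem-psi}
If $\kappa=D^f_\mu(X,T)>0$, then the MDS is $\psi$-unpredictable for some $\psi$ with $\psi(n)=n^{\kappa-o(1)}$. Every weakly mixing MDS is $\psi$-unpredictable for some $\psi$.
\end{lemma}

\begin{proof}
Take a countable set of partitions which is dense in each $\mathcal P_r$. Let $(\alpha_l)$ be a sequence in which each of them occurs infinitely often. Let $0<\tau_l<\kappa$ and $\tau_l\to\kappa$. By Proposition \ref{prop-dim} there are $n_1<n_2<\cdots$ with $u_{\alpha_l}(n_l,n_l^{\tau_l})<1/l$. Put $\psi(n)=n^{\tau_l}$ for $n_{l-1}<n\le n_l$, where $n_0=0$. The first assertion follows from \eqref{eq-cont}.

In a weakly mixing system, every $\alpha$ has $h^S_\mu(T,\alpha)=H(\alpha)$ for some $S$ \cite{Sa}. So Lemma \ref{lem-u} (2) gives $n_1<n_2<\cdots$ with $u_{\alpha_l}(n_l,l)<1/l$. We put $\psi(n)=l$ for $n_{l-1}<n\le n_l$ and conclude in the same way.
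\end{proof}

\section{Perturbations of a process}

In this section we fix $r\ge2$ and a probability vector $p$ on $\A$ with $p_*=\min_ip_i>0$. For a finite set $A\subset\Z$ and $w\in\A^A$, let $p^A(w)=\prod_{s\in A}p_{w_s}$.

A \emph{perturbation} of a stationary process $x$ is an $\A$-valued process $y$ such that $(x_t,y_t)_{t\in\Z}$ is stationary. We do not require ergodicity. Its \emph{cost} is $\PP(y_0\ne x_0)$. Perturbations can be composed, and the cost of a composition is at most the sum of the costs.

The \emph{correlations} of $y$ are
$$c_y(A,w)=\E\prod_{s\in A}\big(1_{\{y_s=w_s\}}-p_{w_s}\big),\qquad \|c_y(A)\|=\max_{w\in\A^A}\frac{|c_y(A,w)|}{p^A(w)}.$$
Expanding the product $\prod_{s\in F}1_{\{y_s=w_s\}}$, we get
\begin{equation}\label{eq-expand}
\frac{\PP(y_F=w)}{p^F(w)}=\sum_{A\subset F}\frac{c_y(A,w|_A)}{p^A(w|_A)}.
\end{equation}
So $y_F$ has law $p^F$ if and only if $c_y(A,\cdot)=0$ for all nonempty $A\subset F$.

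Recall that $F$ is a \emph{Sidon set} if the differences $a-b$, with $a\neq b$ in $F$, are all distinct. On such a set the correlations can be cancelled separately.

\begin{lemma}\label{lem-cancel}
Let $F$ be a finite Sidon set, and let $y$ be a stationary process such that $y_0$ has law $p$. Then $y$ has a perturbation $y'$ such that $y'_F$ has law $p^F$, with cost at most
$$\sum_{A\subset F,\ |A|\ge2}|A|^2\|c_y(A)\|.$$
\end{lemma}

\begin{proof}
Let $A\subset F$ with $|A|\ge2$ and $\|c_y(A)\|>0$. The sum of $c_y(A,w)$ over any one coordinate of $w$ is zero. Hence
$$\nu_A(w)=p^A(w)-\frac{c_y(A,w)}{\|c_y(A)\|}$$
is a probability on $\A^A$, and its marginal on each proper subset $B\subset A$ is $p^B$.

Give the integers independent uniform labels in the unit interval. Let $R$ be the set of $t$ whose label is the largest in $t+(A-A)$. This is a stationary random set of density $\theta_A=|A-A|^{-1}\ge|A|^{-2}$, and the sets $t+A$, $t\in R$, are disjoint. Given $R$, fill each of these sets with a sample of $\nu_A$, and each remaining site with a sample of $p$, all independently. Call the resulting stationary process $\rho_A$.

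Let $B\subset F$ be nonempty. Given $R$, the correlation of $\rho_A$ on $B$ vanishes unless $B$ is a union of sets $t+A$ with $t\in R$. Since $F$ is a Sidon set, $t+A\subset F$ forces $t=0$. Therefore
$$c_{\rho_A}(B,\cdot)=0\ \text{ for }B\ne A,\qquad c_{\rho_A}(A,\cdot)=-\theta_A\frac{c_y(A,\cdot)}{\|c_y(A)\|}.$$

Put $\eta=\sum_A\|c_y(A)\|/\theta_A$, the sum being over the sets $A$ considered above. Let $y'$ be $y$ with probability $1/(1+\eta)$. For each $A$, let it be an independent copy of $\rho_A$ with probability $\|c_y(A)\|/(\theta_A(1+\eta))$. All correlations of $y'$ on nonempty subsets of $F$ vanish, and the cost is at most $\eta$.
\end{proof}

To apply this lemma we need the correlations to be summable. The following decomposition provides this.

\begin{lemma}\label{lem-subg}
Let $Y$ be a random vector in a Euclidean space, with finitely many values and $|Y|\le1$. Let $K>0$. On an extension of the probability space there is a finite valued random vector $V$ such that $I(Y;V)\le K$, $\E(Y|V)=V$, and
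\begin{equation}\label{eq-subg}
\E\big(e^{\langle Y-V,\xi\rangle}\,\big|\,V\big)\le e^{|\xi|^2/4K}\quad\text{for every vector }\xi.
\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be the convex hull of the values of $Y$. For a probability $\pi$ on $C$, put
$$Z_\pi(y)=\int e^{-K|y-v|^2}\,d\pi(v),\qquad \Psi(\pi)=\E\log Z_\pi(Y).$$
Since $\Psi(\pi)$ depends only on finitely many values of $Z_\pi$, compactness and Carath\'eodory's theorem give a maximizer $\pi$ with finite support. Let
$$G(v)=\E\frac{e^{-K|Y-v|^2}}{Z_\pi(Y)}.$$
Differentiating $\Psi((1-\epsilon)\pi+\epsilon\delta_v)$ at $\epsilon=0$ gives $G(v)\le1$ for $v\in C$. This then holds for every $v$, because projecting $v$ to $C$ does not increase any $|Y-v|$. As $\int G\,d\pi=1$, we have $G=1$ on the support of $\pi$.

Define $V$ by
$$\PP(V=v\,|\,Y=y)=\pi(v)\frac{e^{-K|y-v|^2}}{Z_\pi(y)}.$$
Then $V$ has law $\pi$. Given $V=v$, the law of $Y$ has density $e^{-K|y-v|^2}/Z_\pi(y)$ with respect to its original law. So for every vector $h$,
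$$1\ge G(v+h)=\E\big(e^{2K\langle Y-v,h\rangle-K|h|^2}\,\big|\,V=v\big).$$
With $h=\xi/2K$ this is \eqref{eq-subg}. Letting $\xi\to0$ gives $\E(Y|V)=V$. Finally,
$$I(Y;V)=\E\big(-K|Y-V|^2-\log Z_\pi(Y)\big)\le-\Psi(\pi)\le-\Psi(\delta_{\E Y})\le K.$$
\end{proof}

\begin{proposition}\label{prop-block}
Let $\alpha\in\mathcal P_r$ have distribution $p'$, and let $N\ge2n\ge2$ and $K>0$. The $\alpha$-process has a perturbation $y$ with the following properties.
\begin{enumerate}
\item The law of $y_0$ is $p$, and the cost is at most
$$\frac{2n}N+\frac1{p_*}\Big(|p'-p|_1+\sqrt{2u_\alpha(N,K)}\Big).$$
\item Let $F\subset[1,n]$ and $0<m\le n$. Let $S$ contain each element of $(n,2n]$ independently with probability $m/n$. Then
$$\E_S\sum_{\substack{A\subset F\cup S\\ A\cap S\ne\emptyset}}4^{|A|}\|c_y(A)\|\le C_F\sum_{k\ge1}\frac{\lambda^k}{(k!)^{3/4}},\qquad \lambda=\frac{6m}{p_*}\Big(\frac N{Kn}\Big)^{1/4},$$
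where $C_F$ depends only on $|F|$ and $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1. One block.} Let $e_1,\dots,e_r$ be the standard basis of $\mathbb R^r$. Apply Lemma \ref{lem-subg} to $Y=N^{-1/2}(e_{x_1},\dots,e_{x_N})$, and write $V=N^{-1/2}(V_1,\dots,V_N)$. We sample $V$ using $Y$ only, so $I(X;V)\le K$. The vector $V_t$ is the conditional law of $x_t$ given $V$. By \eqref{eq-subg}, for all $\xi_1,\dots,\xi_N\in\mathbb R^r$,
\begin{equation}\label{eq-block}
\E\Big(\exp\sum_t\langle e_{x_t}-V_t,\xi_t\rangle\,\Big|\,V\Big)\le\exp\Big(\frac N{4K}\sum_t|\xi_t|^2\Big).
\end{equation}

Put $a_t=\min_ip_i/V_t(i)\in(0,1]$. Independently for each $t$, let $y_t=x_t$ with probability $a_t$, and otherwise draw $y_t$ from the probability vector $(p-a_tV_t)/(1-a_t)$. Given $x$ and $V$, the $y_t$ are independent, with laws $p+z_t$, where
$$z_t=a_t(e_{x_t}-V_t).$$
We have $|z_t|^2\le2$ and $\E(z_t|V)=0$, so $y_t$ has law $p$.

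Also $1-a_t\le|V_t-p|_1/p_*$. Pinsker's inequality gives $\E|V_t-p'|_1^2\le2I(x_t;V)$. Hence
$$\frac1N\sum_{t=1}^N\PP(y_t\ne x_t)\le\frac1{p_*}\Big(|p'-p|_1+\sqrt{2u_\alpha(N,K)}\Big).$$

{\bf Step 2. The stationary process.} Divide $\Z$ periodically into blocks of length $N$ separated by gaps of length $2n$. The phase is uniform and independent of $x$. Carry out Step 1 in each block, independently given $x$. In the gaps, let the $y_t$ be independent samples of $p$, and put $z_t=0$. This defines a perturbation satisfying (1), and
$$c_y(A,w)=\E\prod_{s\in A}z_s(w_s).$$

{\bf Step 3. The correlations.} The interval $[1,2n]$ meets at most one block. Let $\mathcal V$ consist of the phase and the vector $V$ of that block, if there is one. Let $(z'_t)_{t\in[1,2n]}$ be a copy of $(z_t)_{t\in[1,2n]}$ which is conditionally independent of it given $\mathcal V$. Put
$$q=\frac1n\sum_{n<s\le2n}\langle z_s,z'_s\rangle,\qquad v=\frac N{Kn}.$$
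Condition on $\mathcal V$ and $z'$, and let $b$ be real. Use \eqref{eq-block} with $\xi_s=ba_sz'_s/n$ for the sites $s\in(n,2n]$ in the block, and $\xi_s=0$ for the other sites. This gives $\E e^{bq}\le e^{b^2v/2}$. For $b>0$ we have $|q|^k\le(k/eb)^k(e^{bq}+e^{-bq})$, so the choice $b=\sqrt{k/v}$ yields
\begin{equation}\label{eq-moment}
\E|q|^k\le2(kv)^{k/2}.
\end{equation}

For $A_0\subset F$ and $\mathbf s=(s_1,\dots,s_k)\in(n,2n]^k$, define $\gamma(A_0,\mathbf s)\ge0$ by
\begin{align*}
\gamma(A_0,\mathbf s)^2&=\E\Big|\E\Big(\bigotimes_{t\in A_0}z_t\otimes\bigotimes_{i=1}^kz_{s_i}\,\Big|\,\mathcal V\Big)\Big|^2\\
&=\E\prod_{t\in A_0}\langle z_t,z'_t\rangle\prod_{i=1}^k\langle z_{s_i},z'_{s_i}\rangle.
\end{align*}
If the $s_i$ are distinct and $A=A_0\cup\{s_1,\dots,s_k\}$, then Jensen's inequality gives $\|c_y(A)\|\le p_*^{-|A|}\gamma(A_0,\mathbf s)$.

The average of $\gamma(A_0,\mathbf s)^2$ over all $\mathbf s\in(n,2n]^k$ is at most $2^{|A_0|}\E|q|^k$. A given $k$-element subset of $(n,2n]$ lies in $S$ with probability $(m/n)^k$, and it has $k!$ orderings. So by the Cauchy--Schwarz inequality and \eqref{eq-moment}, the expectation in (2) is at most
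$$\sum_{A_0\subset F}\sum_{k\ge1}\Big(\frac4{p_*}\Big)^{|A_0|+k}\frac{m^k}{k!}\,2^{(|A_0|+1)/2}(kv)^{k/4}.$$
Since $k^k\le e^kk!$ and $4e^{1/4}<6$, this proves (2).
\end{proof}

\section{Bernoulli partitions and the size of atoms}

\begin{definition}
A partition $\beta$ is \emph{Bernoulli along} $S\subset\N$ if the partitions $T^{-s}\beta$, $s\in S$, are jointly independent.
\end{definition}

We will use the strong form of Rokhlin's lemma (see \cite{Sh}). For any finite partition, any $L$ and any $\epsilon>0$, there is a tower of height $L$ and measure greater than $1-\epsilon$ whose base is independent of that partition. It gives the following standard copying lemma.

\begin{lemma}\label{lem-copy}
Let $y$ be a perturbation of the $\alpha$-process of cost $\delta$. For each finite set $F$ and $\epsilon>0$ there is $\beta\in\mathcal P_r$ with $d(\alpha,\beta)<\delta+\epsilon$, such that the law of the $\beta$-process on $F$ is within $\epsilon$ of the law of $y_F$.
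\end{lemma}

\begin{proof}
Take a tower of large height $L$ and measure close to $1$, whose base is independent of $\alpha^{[0,L)}$. Split the part of the base with a given $\alpha$-name according to the conditional law of $y_{[0,L)}$ given that name. Label the levels above each piece by the corresponding word, and label the complement of the tower arbitrarily.
\end{proof}

\subsection{Exact independence.}\ \

Fix $p$ as in section 3. For $\alpha\in\mathcal P_r$ and a finite set $F$, let $\Delta_F(\alpha)$ be the $\ell^1$ distance between the law of $x_F$ and $p^F$. It is continuous in $\alpha$ and increasing in $F$.

\begin{proposition}\label{prop-step}
Let the MDS be $\psi$-unpredictable, and let $\varphi(n)\to\infty$ with $\varphi=o(\psi^{1/4})$. For every nonempty finite Sidon set $F\subset\N$ there is a constant $C(F)$ with the following property. For each $\alpha\in\mathcal P_r$ and $\epsilon>0$ there are arbitrarily large $N$, Sidon sets $F'$ and perturbations $y'$ of the $\alpha$-process such that
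\begin{enumerate}
\item $F\subset F'\subset[1,N]$ and $|F'|\ge\varphi(N)$;
\item $y'_{F'}$ has law $p^{F'}$;
\item the cost of $y'$ is at most $C(F)\Delta_F(\alpha)+\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small $\epsilon_1>0$. Let $N\to\infty$ along a sequence on which $u_\alpha(N,\psi(N))\to0$. Apply Proposition \ref{prop-block} with
$$n=\lfloor\epsilon_1N\rfloor,\qquad K=\psi(N),\qquad m=2\varphi(N).$$
Then $\lambda\to0$ and $m^4/n\to0$. The cost $\delta$ of $y$ is at most $2\epsilon_1+\Delta_F(\alpha)/p_*+o(1)$.

A failure of the Sidon property in $F\cup S$ is an equation $a+b=c+d$ with $\{a,b\}\cap\{c,d\}=\emptyset$. It must involve $j$ distinct elements of $S$, for some $1\le j\le4$. For given $j$ there are $O_F(n^{j-1})$ possible equations, and each occurs with probability $(m/n)^j$. So $F'=F\cup S$ is a Sidon set with probability $1-O_F(m^4/n)$. Also $|S|\ge m/2$ with probability tending to $1$. By Markov's inequality and Proposition \ref{prop-block} (2), we can fix $S$ with these two properties such that
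$$\sum_{A\subset F',\ A\cap S\ne\emptyset}|A|^2\|c_y(A)\|=o(1).$$

For nonempty $A\subset F$ we have $|c_y(A,w)|\le\Delta_F(\alpha)+2|F|\delta$. Hence Lemma \ref{lem-cancel} gives a perturbation $y'$ which satisfies (2), and whose total cost is $O_F(\Delta_F(\alpha)+\epsilon_1)+o(1)$. The implied constant depends only on $F$ and $p$. Taking $\epsilon_1$ small and then $N$ large gives (3).
\end{proof}

To obtain generators we need a code which survives the later corrections. We say that $\gamma$ \emph{$\eta$-generates} a partition $\zeta$ if $\zeta$ is within distance $\eta$ of a partition measurable with respect to $\bigvee_{t\in\Z}T^t\gamma$. In the next lemma it is essential that $\rho$ does not depend on $F$ and $\epsilon$.

\begin{lemma}\label{lem-code}
Suppose $h_\mu(T)=0$, and let $0<\eta<1$. There is $\rho=\rho(p,\eta)>0$ with the following property. For any $\beta\in\mathcal P_r$, any $\zeta\in\mathcal P_X$, any finite set $F$ and any $\epsilon>0$, there is $\beta'\in\mathcal P_r$ such that
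\begin{enumerate}
\item $d(\beta,\beta')\le\eta$ and $\Delta_F(\beta')\le\Delta_F(\beta)+\epsilon$;
\item every $\gamma\in\mathcal P_r$ with $d(\gamma,\beta')\le\rho$ $3\eta$-generates $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=(1-\max_ip_i)/4$ and $\rho=c\eta^2/2$. Let $\epsilon_1$ be small compared with $\epsilon$ and $\eta$. Let $L$ be large, and put $\ell=\lfloor\eta L\rfloor$. Take a tower of height $L$ and measure greater than $1-\epsilon_1$, with base independent of $(\beta\vee\zeta)^{[0,L)}$. As the entropy is zero, there is a set $\mathcal N$ of $e^{o(L)}$ names of $\beta\vee\zeta$, of length $L$, with total measure greater than $1-\epsilon_1$.

For $\omega\in\mathcal N$ choose independent random words $w(\omega)\in\A^\ell$ with law $p^{[0,\ell)}$. Obtain $\beta'$ from $\beta$ by writing $w(\omega)$ on the first $\ell$ levels of the column with name $\omega$. Let $\hat\omega$ be the $\beta'$-name of that column. Clearly $d(\beta,\beta')\le\eta$.

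Up to an error $O(\epsilon_1)+o(1)$, the law of the $\beta'$-process on $F$ is a convex combination of the corresponding law for $\beta$ and the empirical laws of the $F$-patterns in the words $w(\omega)$. By the law of large numbers, (1) holds with probability tending to $1$ as $L\to\infty$.

\smallskip
\noindent{\bf Claim.} With probability tending to $1$, the following holds for all $\omega,\omega'\in\mathcal N$. Every subword of $\hat\omega$ of length $\ell$ differs from $w(\omega')$ in more than $2c\ell$ places, unless it is the initial subword and $\omega'=\omega$.
\smallskip

To see this, fix $\omega$, $\omega'$ and the position of the subword. Reveal all the other random words first, and then the letters of $w(\omega')$ from right to left. Each of these letters is compared with one that is already known, also when $\omega'=\omega$. So it disagrees with conditional probability at least $4c$. By Hoeffding's inequality, the probability of at most $2c\ell$ disagreements is at most $e^{-8c^2\ell}$. There are at most $L|\mathcal N|^2=e^{o(L)}$ choices, and the Claim follows.

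Fix words which satisfy (1) and the Claim, and let $d(\gamma,\beta')\le\rho$. Call an orbit segment through the tower \emph{good} if its name lies in $\mathcal N$, and $\gamma$ and $\beta'$ differ on at most $c\ell$ of its levels. The points outside good segments have measure at most $2\epsilon_1+\rho L/(c\ell)\le2\eta$.

Consider a point at level $i\le L-\ell$ of a good segment with name $\omega$. Go backwards along its orbit, starting with the point itself, until the next $\ell$ letters of the $\gamma$-name are within $c\ell$ errors of some $w(\omega')$. By the Claim, this first happens after exactly $i$ steps, and only for $\omega'=\omega$. This rule recovers $i$ and $\omega$, and hence the atom of $\zeta$, outside a set of measure at most $3\eta$.
\end{proof}

\begin{theorem}\label{thm-bern}
Let $(X,\mathcal B,\mu,T)$ be a $\psi$-unpredictable MDS, and let $\varphi(n)\to\infty$ with $\varphi=o(\psi^{1/4})$. Let $\alpha\in\mathcal P_r$ have atoms of positive measure, and let $\delta>0$. Then there are $\beta\in\mathcal P_r$ and $S\subset\N$ such that
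\begin{enumerate}
\item $d(\alpha,\beta)<\delta$, and $\beta$ has the same distribution as $\alpha$;
\item $\beta$ is Bernoulli along $S$;
\item $|S\cap[1,N]|\ge\varphi(N)$ for infinitely many $N$.
\end{enumerate}
If $h_\mu(T)=0$, then $\beta$ can be chosen to be a generator.
\end{theorem}

\begin{proof}
We treat the case $h_\mu(T)=0$. In the other case one omits the use of Lemma \ref{lem-code}.

Let $p$ be the distribution of $\alpha$. Let $\zeta_1,\zeta_2,\dots$ be finite partitions increasing to $\mathcal B$. Choose numbers $\eta_k\in(0,1)$ which decrease so fast that
$$3\sum_{k\ge1}\eta_k<\delta,\qquad 3\sum_{l>k}\eta_l\le\rho(p,\eta_k)\quad\text{for all }k\ge1.$$
We construct partitions $\beta_k$ and increasing finite Sidon sets $F_k$ such that
\begin{equation}\label{eq-ind}
C(F_k)\Delta_{F_k}(\beta_k)\le\eta_{k+1}/2,\qquad \Delta_{F_k}(\beta_k)\le\eta_{k+1}.
\end{equation}
We start with $\beta_0=\alpha$ and $F_0=\{1\}$.

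Suppose that $\beta_k$ and $F_k$ are given. Proposition \ref{prop-step} gives $N_{k+1}>k$ and a Sidon set $F_{k+1}$ with $F_k\subset F_{k+1}\subset[1,N_{k+1}]$ and $|F_{k+1}|\ge\varphi(N_{k+1})$. It also gives a perturbation of the $\beta_k$-process, of cost at most $\eta_{k+1}$, whose law on $F_{k+1}$ is $p^{F_{k+1}}$.

By Lemma \ref{lem-copy} there is a partition within $2\eta_{k+1}$ of $\beta_k$ for which $\Delta_{F_{k+1}}$ is as small as we wish. Apply Lemma \ref{lem-code} to it, with $\eta=\eta_{k+1}$, $\zeta=\zeta_{k+1}$, $F=F_{k+1}$ and a small $\epsilon$. We get a partition $\beta_{k+1}$ satisfying \eqref{eq-ind}, with $d(\beta_k,\beta_{k+1})\le3\eta_{k+1}$.

The $\beta_k$ converge to a partition $\beta$ with $d(\alpha,\beta)<\delta$. For each $k$,
$$\Delta_{F_k}(\beta)=\lim_l\Delta_{F_k}(\beta_l)\le\lim_l\Delta_{F_l}(\beta_l)=0.$$
So (1), (2) and (3) hold with $S=\bigcup_kF_k$. Finally, $d(\beta,\beta_k)\le\rho(p,\eta_k)$ for every $k\ge1$. Thus $\beta$ $3\eta_k$-generates $\zeta_k$ for every $k$, and so it is a generator.
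\end{proof}

By Lemma \ref{lem-psi}, this theorem applies to every weakly mixing system. So it contains the density statement in Krengel's theorem, together with a rate.

\subsection{The size of atoms.}\ \

For $\beta=\{B_1,\dots,B_r\}$ and a finite set $F$, put
$$\Theta(\beta,F)=\max_w\left|\log\frac{\mu\big(\bigcap_{s\in F}T^{-s}B_{w_s}\big)}{\prod_{s\in F}\mu(B_{w_s})}\right|\in[0,\infty].$$
The maximum is over the words $w\in\A^F$ for which the denominator is positive. Taking expectations of the logarithm, we see that
\begin{equation}\label{eq-theta}
H(\beta^F)\ge|F|H(\beta)-\Theta(\beta,F).
\end{equation}
If we allow a subexponential error in the size of the atoms, there is no loss in the exponent.

\begin{theorem}\label{thm-atoms}
Let $(X,\mathcal B,\mu,T)$ be a $\psi$-unpredictable MDS, and let $\varphi(n)\to\infty$ with $\varphi=o(\psi)$. For every $\beta$ in a residual subset of $\mathcal P_r$ there are $S\subset\N$ and $N_1<N_2<\cdots$ such that the sets $S_j=S\cap[1,N_j]$ satisfy
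$$|S_j|\ge\varphi(N_j),\qquad \Theta(\beta,S_j)=o(|S_j|).$$
\end{theorem}

\begin{proof}
For $j\in\N$ and $F\subset[1,j]$, let $U(F,j)$ be the set of $\beta\in\mathcal P_r$ whose atoms have positive measure and for which there are $N>j$ and $S\subset(j,N]$ with
$$|S|\ge\varphi(N),\qquad \Theta(\beta,F\cup S)<|S|/j.$$
This set is open. We show that it is dense.

Let $\alpha$ have distribution $p$ with $p_*>0$, and fix $\epsilon\in(0,1/2)$. Let $N\to\infty$ with $u_\alpha(N,\psi(N))\to0$. Apply Proposition \ref{prop-block} with $n=\lfloor\epsilon N\rfloor$, $K=\psi(N)$ and $m=2\varphi(N)$. The cost of $y$ is at most $2\epsilon+o(1)$. Since $m/K\to0$, we have $\lambda^{4/3}=o(m)$. By H\"older's inequality,
$$\sum_{k\ge1}\frac{\lambda^k}{(k!)^{3/4}}\le\Big(\sum_{k\ge1}\frac{(2\lambda)^{4k/3}}{k!}\Big)^{3/4}\Big(\sum_{k\ge1}2^{-4k}\Big)^{1/4}\le e^{(2\lambda)^{4/3}}=e^{o(m)}.$$
The correlations on subsets of $F$ are bounded independently of $N$. So we can fix $S\subset(n,2n]$ with $|S|\ge m/2$ and $\sum_{A\subset F\cup S}\|c_y(A)\|\le e^{o(m)}$.

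Let $y'$ be $y$ with probability $1-\epsilon$, and an independent i.i.d.\ process with marginal $p$ with probability $\epsilon$. By \eqref{eq-expand},
$$\epsilon\le\frac{\PP(y'_{F\cup S}=w)}{p^{F\cup S}(w)}\le e^{o(m)}\quad\text{for every }w.$$
For large $N$, Lemma \ref{lem-copy} now gives a partition in $U(F,j)$ within $4\epsilon$ of $\alpha$.

Let $\beta$ lie in all of the countably many sets $U(F,j)$. Start with $N_0=1$ and $S_0=\emptyset$. Given $S_j\subset[1,N_j]$, use $\beta\in U(S_j,N_j)$ to obtain $N_{j+1}$, and to extend $S_j$ to $S_{j+1}$ by a subset of $(N_j,N_{j+1}]$. The union of the sets $S_j$ is the required sequence.
\end{proof}

\subsection{The statement in terms of dimension.}\ \

\begin{definition}
A partition $\beta$ is \emph{regular in dimension} $\tau>0$ if there are $S\subset\N$ and $N_j\to\infty$ such that the sets $S_j=S\cap[1,N_j]$ satisfy $|S_j|\ge N_j^{\tau-o(1)}$ and $\Theta(\beta,S_j)=o(|S_j|)$.
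\end{definition}

A partition which is Bernoulli along a sequence of upper dimension at least $\tau$ is clearly regular in dimension $\tau$.

\begin{theorem}\label{thm-dim}
Let $(X,\mathcal B,\mu,T)$ be a MDS, let $\kappa=D^f_\mu(X,T)$, and let $\tau\in(0,1]$.
\begin{enumerate}
\item If $\kappa>0$, then the partitions which are Bernoulli along some $S$ with $\overline D(S)\ge\kappa/4$ are dense in every $\mathcal P_r$. If also $h_\mu(T)=0$, then the generators among them are dense.
\item If $\kappa\ge\tau$, then the partitions which are regular in dimension $\tau$ are residual in every $\mathcal P_r$.
\item If the partitions which are regular in dimension $\tau$ are dense in every $\mathcal P_r$, then $\kappa\ge\tau$.
\end{enumerate}
In particular, $\kappa>0$ if and only if, for some $\tau>0$, the partitions which are Bernoulli along a sequence of upper dimension at least $\tau$ are dense in every $\mathcal P_r$.
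\end{theorem}

\begin{proof}
Take $\psi$ from Lemma \ref{lem-psi}. Statement (1) is Theorem \ref{thm-bern} with $\varphi=\psi^{1/4}/\log(2+\psi)$. Statement (2) is Theorem \ref{thm-atoms} with $\varphi=\psi/\log(2+\psi)$.

For (3), let $0<\sigma<\tau$. If $\beta$ is regular in dimension $\tau$, then \eqref{eq-theta} and Lemma \ref{lem-u} (2) give
\begin{equation}\label{eq-reg}
\liminf_nu_\beta(n,n^\sigma)=0.
\end{equation}
By \eqref{eq-cont}, the partitions satisfying \eqref{eq-reg} form a closed set. So all partitions satisfy it, and Proposition \ref{prop-dim} gives $\kappa\ge\sigma$.
\end{proof}

\begin{question}
What is the largest constant that can replace $1/4$ in Theorem \ref{thm-dim} (1)?
\end{question}

\section{Examples of u.d.\ systems}

In this section we show that every value in $(0,1)$ is the full entropy dimension of an entropy zero system, and that the hypothesis of Theorem \ref{thm-dim} cannot be replaced by uniform dimension. Both examples are Gaussian. We refer to \cite{CFS,Ja} for the basic facts on such systems.

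\subsection{Prediction in Gaussian systems.}\ \

For real $f\in L^2(\mu)$, put
$$v_f(n,K)=\sup\Big\{\frac1n\sum_{t=1}^n\Var\E(f\circ T^t|W):\ I(X;W)\le K\Big\}.$$
Then $\sqrt{v_f(n,K)}$ is a $1$-Lipschitz function of $f$. If $\alpha$ has atoms $A_i$ of positive measure, then Pinsker's inequality and the $\chi^2$ bound for relative entropy give
\begin{equation}\label{eq-uv}
2\max_iv_{1_{A_i}}\le u_\alpha\le\sum_i\frac{v_{1_{A_i}}}{\mu(A_i)}.
\end{equation}
Moreover, for $\alpha=\{A,X\setminus A\}$ and along any sequence of pairs $(n,K)$,
\begin{equation}\label{eq-uv2}
u_\alpha\to H(\alpha)\quad\text{if and only if}\quad v_{1_A}\to\Var1_A.
\end{equation}
Indeed, both conditions say that for suitable $W$ the conditional probabilities $\PP(T^{-t}A|W)$ are, on average, close to $\{0,1\}$.

Let $\Omega=\{-1,0,1\}^\N$ carry a probability $P$ which is invariant under $\omega\mapsto-\omega$. Put
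$$\theta(\omega)=\sum_{k\ge1}\omega_k2^{-k-1}\pmod1,$$
and assume that the law of $\theta$ has no atoms. On the real Hilbert space
$$\mathcal H=\{h\in L^2(\Omega,P;\mathbb C):h(-\omega)=\overline{h(\omega)}\}$$
consider the orthogonal operator $Uh=e^{2\pi i\theta}h$. Let $(X,\mathcal B,\mu,T)$ be the associated Gaussian system. It is generated by centered jointly Gaussian variables $g(h)$, $h\in\mathcal H$, with $\E g(h)g(h')=\langle h,h'\rangle$ and $g(h)\circ T=g(Uh)$. It is weakly mixing.

For a symmetric measurable set $B\subset\Omega$, let $\mathcal G_B$ be the invariant $\sigma$-algebra generated by the variables $g(h1_B)$. Put
$$\|f\|_B=\big(\Var\E(f|\mathcal G_B)\big)^{1/2}.$$
Write $f=\sum_kf_k$ for the Wiener chaos expansion. On the $k$-th chaos, $\E(\cdot|\mathcal G_B)$ acts as the $k$-th tensor power of multiplication by $1_B$. Hence
\begin{equation}\label{eq-chaos}
\|f\|_{B_j}^2\to\sum_{k\ge1}a^k\|f_k\|_2^2\quad\text{if }1_{B_j}\text{ converges weakly to a constant }a.
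\end{equation}

We call $f$ \emph{simple} if $f=\Phi(g(h_1),\dots,g(h_l))$, with $\Phi$ Lipschitz and $h_1,\dots,h_l$ bounded. Simple functions are dense in $L^2(\mu)$.

\begin{lemma}\label{lem-gauss}
Let $f$ be simple and let $B\subset\Omega$ be symmetric.
\begin{enumerate}
\item If $P(\{\theta\in J\}\setminus B)\le1/L$ for every arc $J$ of length $1/n$, then
$$\sqrt{v_f(n,K)}\le\|f\|_B+C_f\sqrt{K/L}.$$
\item If, up to a null set, $\theta$ maps $B$ into a union of $M$ arcs of length $\epsilon/n$, then
$$\sqrt{v_f(n,C_{f,\epsilon}M)}\ge\|f\|_B-C_f\epsilon.$$
\end{enumerate}
The constants depend only on the quantities in their subscripts.
\end{lemma}

\begin{proof}
(1). By the large sieve inequality (see \cite{Mo}), for all $\xi\in\mathbb R^n$,
$$\int_{\Omega\setminus B}\Big|\sum_{t=1}^n\xi_te^{2\pi it\theta}\Big|^2dP\le C\frac nL|\xi|^2.$$
So the Gaussian vector $\big(g(U^th_i1_{\Omega\setminus B})\big)_{t\le n,\,i\le l}$ has a covariance matrix of norm $O_f(n/L)$. This vector is independent of $\mathcal G_B$. Given $\mathcal G_B$, the sum $\sum_t\xi_tf\circ T^t$ is a function of it with Lipschitz constant $O_f(|\xi|)$. Put $\tilde f=f-\E(f|\mathcal G_B)$. The Gaussian concentration inequality (see \cite{Le}) gives
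$$\E\Big(\exp\sum_t\xi_t\tilde f\circ T^t\,\Big|\,\mathcal G_B\Big)\le\exp\Big(C'_f\frac nL|\xi|^2\Big).$$

Let $I(X;W)\le K$, and put $b_t=\E(\tilde f\circ T^t|W,\mathcal G_B)$. Let $D$ be the relative entropy of the law of the point given $W$ and $\mathcal G_B$, with respect to its law given $\mathcal G_B$. The variational formula for relative entropy gives $\langle\xi,b\rangle\le D+C'_f(n/L)|\xi|^2$ for all $\xi$. Hence $|b|^2\le4C'_f(n/L)D$. Since $\E D=I(X;W|\mathcal G_B)\le K$, we get
$$\frac1n\sum_t\E b_t^2\le4C'_f\frac KL.$$
Now (1) follows by conditioning on $W$ and using the triangle inequality.

(2). Split $B$ into $M$ sets $B_1,\dots,B_M$, on each of which $\theta$ stays in one of the arcs. Consider the complex span of the functions $h_i1_{B_j}$ and of their images under $h\mapsto\overline{h(-\,\cdot)}$. Its intersection $\mathcal H_0$ with $\mathcal H$ has real dimension at most $2lM$. For $1\le t\le n$, each $U^th_i1_B$ is within $O_f(\epsilon)$ of $\mathcal H_0$.

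Choose an orthonormal basis of $\mathcal H_0$. Quantize each of the corresponding independent Gaussian variables into finitely many cells, with mean square error at most $\epsilon^2$. Let $W$ be the list of cells. Then $W$ is $\mathcal G_B$-measurable, and $H(W)\le C_{f,\epsilon}M$. If we replace each variable by its conditional mean given its cell, the errors are independent and centered. So each $g(U^th_i1_B)$ is within $O_f(\epsilon)$ of a function of $W$ in $L^2$.

Finally, $\E(f\circ T^t|\mathcal G_B)$ is a function of these $l$ variables, with the same Lipschitz constant as $\Phi$. So it is within $O_f(\epsilon)$ of $\E(f\circ T^t|W)$, and (2) follows.
\end{proof}

We will use two simple facts about the digits $\omega_k$. The digits in $[1,b]$ determine $\theta$ up to an arc of length $2^{-b}$. If the digits in a set $E'\subset[1,b]$ are independent fair signs, independent of the other digits, then every arc of length at most $2^{-b}$ has probability at most $2^{1-|E'|}$.

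\subsection{The two examples.}\ \

\begin{theorem}\label{thm-ex1}
For each $\tau\in(0,1)$ there is a weakly mixing $\tau$-u.d.\ MDS of entropy zero with $D^f_\mu(X,T)=\tau$. It has a nontrivial partition which is Bernoulli along a sequence of dimension $\tau$.
\end{theorem}

\begin{proof}
Choose $E\subset\N$ with $|E\cap[1,b]|=\tau b+O(1)$. Let the digits $\omega_k$ be independent fair signs for $k\in E$, and zero for $k\notin E$.

Lemma \ref{lem-gauss} (1) applies with $B=\emptyset$ and $L$ of order $n^\tau$. So $v_f(n,n^\sigma)\to0$ for $\sigma<\tau$. Lemma \ref{lem-gauss} (2) applies with $B=\Omega$ and $M=O_\epsilon(n^\tau)$. So $v_f(n,n^\sigma)\to\Var f$ for $\sigma>\tau$. Both limits extend from simple functions to all $f\in L^2(\mu)$. By \eqref{eq-uv}, \eqref{eq-uv2} and Proposition \ref{prop-dim}, the system is $\tau$-u.d.\ and $D^f_\mu(X,T)=\tau$. Its entropy is zero because $\tau<1$.

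Let $S$ be the set of finite nonempty sums of distinct numbers $2^{k-1}$ with $k\in E$. It has dimension $\tau$. A nonzero difference $t$ of two elements of $S$ is an odd multiple of $2^{k-1}$ for some $k\in E$. So
$$\langle U^t1,1\rangle=\prod_{k\in E}\cos(\pi t/2^k)=0.$$
Hence the variables $g(1)\circ T^s$, $s\in S$, are independent. The partition given by the sign of $g(1)$ is Bernoulli along $S$.
\end{proof}

The orthogonality used in the last step is the one found by Jorgensen and Pedersen \cite{JP} for Cantor measures. In the second example we switch each group of digits off with probability $1/2$.

\begin{theorem}\label{thm-ex2}
For each $\tau\in(0,1)$ there is a weakly mixing $\tau$-u.d.\ MDS of entropy zero in which every partition $\alpha$ with $H(\alpha)>0$ has $D^f_\mu(T,\alpha)=0$. No such partition is regular in a positive dimension, or Bernoulli along a sequence of positive upper dimension.
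\end{theorem}

\begin{proof}
Choose integers $b_j$ with $b_{j+1}/b_j\to\infty$, such that the intervals $E_j=((1-\tau)b_j,b_j]$ are nonempty and disjoint. The digits outside $\bigcup_jE_j$ are zero. The groups of digits in different $E_j$ are independent. With probability $1/2$ all digits in $E_j$ are zero, and we call this event $\Omega_j$. Otherwise they are independent fair signs. Almost surely infinitely many $\Omega_j$ fail, so the law of $\theta$ has no atoms.

\smallskip
\noindent{\it The upper bound for the entropy dimension.} There are at most $2^{(\tau+o(1))b}$ possible patterns of digits in $[1,b]$. Lemma \ref{lem-gauss} (2), with $B=\Omega$, gives $v_f(n,n^\sigma)\to\Var f$ for all $f$ and all $\sigma>\tau$. So every two-set partition has upper entropy dimension at most $\tau$, and the entropy is zero.

\smallskip
\noindent{\it The lower bound.} Let $n=2^{b_j}$. Lemma \ref{lem-gauss} (1) applies with $B=\Omega_j$ and $L$ of order $n^\tau$. Since $1_{\Omega_j}\to1/2$ weakly, \eqref{eq-chaos} shows that for $\sigma<\tau$,
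$$\limsup_jv_f(2^{b_j},2^{\sigma b_j})\le\sum_{k\ge1}2^{-k}\|f_k\|_2^2\le\frac12\Var f.$$
This holds for simple $f$, and hence for all $f$. By \eqref{eq-uv2} and Proposition \ref{prop-dim}, the system is $\tau$-u.d.

\smallskip
\noindent{\it The full entropy dimension.} Given a large $n$, choose $j$ with $2^{b_j}\le n<2^{b_{j+1}}$, and let $B=\Omega_j\cap\Omega_{j+1}$. On $B$ all digits in $(b_{j-1},(1-\tau)b_{j+2}]$ vanish. So $\theta$ maps $B$ into a union of at most $3^{b_{j-1}}=n^{o(1)}$ arcs of length $o(1/n)$. As $n\to\infty$, we have $1_B\to1/4$ weakly. Hence Lemma \ref{lem-gauss} (2) and \eqref{eq-chaos} give, for every $\sigma>0$,
$$\liminf_nv_f(n,n^\sigma)\ge\sum_{k\ge1}4^{-k}\|f_k\|_2^2.$$
Again this extends from simple functions to all $f$. The right side is positive unless $f$ is constant.

By \eqref{eq-uv}, every $\alpha$ with $H(\alpha)>0$ satisfies $\liminf_nu_\alpha(n,n^\sigma)>0$ for all $\sigma>0$. The theorem now follows from Proposition \ref{prop-dim} and \eqref{eq-reg}.
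\end{proof}

\end{document}
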